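\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\dif}{\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\xx}{\mathbf{x}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Black holes in the Melvin universe\\ with a cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the anti-de Sitter (AdS) Melvin universe can carry an isolated static black hole. In every dimension $D\geq4$, for every non-zero flux below the maximum and every sufficiently high temperature, the source-free Einstein-Maxwell equations have a static solution with a spherical horizon and no conical singularity which approaches the AdS Melvin spacetime at infinity. This is the analogue for $\Lambda<0$ of the Ernst solution. It is obtained by gluing and is not given in closed form. Along the way we show that the narrow branch of AdS Melvin flux tubes is linearly unstable. For $\Lambda>0$ and $D=4$ we prove that no static axisymmetric analogue exists, even if strings and struts are allowed.
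\end{abstract}

\section{Introduction}\label{intro}

The Ernst solution \cite{Ernst} describes a Schwarzschild black hole in Melvin's magnetic universe \cite{Melvin}, and is the standard model of a black hole in a self-gravitating external field. It is generated by a Harrison transformation \cite{Harrison}, as are its higher-dimensional versions \cite{Ortaggio}. This transformation is no longer a symmetry of the field equations when a cosmological constant $\Lambda$ is present.

The magnetic universe itself does survive. Astorino \cite{Astorino} found it for $\Lambda\neq0$, and Lim \cite{Lim} derived it from the (A)dS C-metric and identified the case $\Lambda<0$ with a charged AdS soliton. Kastor and Traschen \cite{KT} showed that the flux of the AdS Melvin spacetime has a maximum $\Phi_{\max}$. Each smaller flux is carried by a wide tube and by a narrow one, and they asked which of the two is stable. For later work see \cite{AR}, and see \cite{PR} for numerical spectra of related supergravity solitons.

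Lim ended Ref.~\cite{Lim} by asking whether an isolated black hole with a compact horizon can be placed in these backgrounds. The difficulty was raised again in 2026 by Chin and Lim \cite{CL}, who magnetise (A)dS by adding a current-carrying fluid. The closest results known to us are of three kinds. First, black holes in external fields with \emph{global} AdS asymptotics have been computed numerically \cite{Costa,HR}, and Chru\'sciel, Delay and Klinger \cite{CDK} proved that a sufficiently \emph{weak} Maxwell field can be added to a given non-degenerate vacuum black hole. Second, \emph{vacuum} black holes at the tip of the AdS soliton were conjectured in \cite{AMW} and computed numerically for $D=5,6$ in \cite{FT}. Third, small Schwarzschild black holes have recently been glued into static \emph{vacuum} spaces with $\Lambda>0$ \cite{LR,Many}. None of these gives a black hole with (A)dS Melvin asymptotics.

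In this paper we answer Lim's question for both signs of $\Lambda$. For $\Lambda<0$ the black holes exist in all dimensions and throughout the range $0<\Phi<\Phi_{\max}$. The black hole is small, but the field is not assumed weak and its back-reaction is fully included. For $\Lambda>0$ they do not exist, in the four-dimensional static axisymmetric setting in which the question was asked.

Our analytic framework is a standard one. We use the Bianchi gauge and weighted estimates \cite{GL,Biquard} on the Euclidean section \cite{CDK}, with a blow-up argument of the kind used in \cite{MP}. The main new step is to show that the background has no static deformation which could obstruct the gluing. We reduce this to the sign of one explicit determinant, which also shows that the narrow tubes are unstable.

The remaining sections proceed as follows. Sec.~\ref{Setup} reviews the background and states the existence theorem. Secs.~\ref{Melvin} and \ref{Schw} treat perturbations of the two spacetimes to be glued, and Sec.~\ref{Gluing} constructs the solution. Its properties are collected in Sec.~\ref{Physical}. The case $\Lambda>0$ is the subject of Sec.~\ref{dS}, and Sec.~\ref{Conclusion} lists what remains open.

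\section{The AdS Melvin spacetime and the main result}\label{Setup}

\subsection{Review of the AdS Melvin spacetime}

Throughout we write
\begin{align}
 n=D-1,\qquad m=D-2,\qquad p=D-3\geq1,\qquad s=\frac n2+\frac14 .
\end{align}
Until Sec.~\ref{dS} we take $\Lambda<0$ and set the AdS radius to one. With $F=\dif A$ and $F^2=F_{\mu\nu}F^{\mu\nu}$, the field equations are
\begin{align}
 \Ec_{\mu\nu}\equiv R_{\mu\nu}+ng_{\mu\nu}-2F_{\mu\lambda}{F_\nu}^{\lambda}+\frac1mF^2g_{\mu\nu}=0,\qquad \dif^*F=0. \label{EME}
\end{align}
The AdS Melvin solution $(g_0,A_0)$ is\footnote{For $D=4$ the parameter $b$ of \cite{Lim} is related to ours by $q^2=(1-b)(1+3b^2)/(1+b)^3$. For $D>4$ the normalisation of $A_0$ required by \eqref{EME} differs from the one printed there by a factor $D-3$.}
\begin{subequations}\label{Mel}
\begin{align}
 g_0&=r^2\left(-\dif t^2+\dif z^2\right)+\frac{\dif r^2}{f}+\lambda^2f\,\dif\varphi^2, & f&=r^2-\frac{1-q^2}{r^p}-\frac{q^2}{r^{2p}},\\
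 A_0&=\psi\,\dif\varphi, & \psi&=\lambda q\sqrt{\frac{m}{2p}}\left(1-r^{-p}\right).
\end{align}
\end{subequations}
Here $q>0$, $r\geq1$, $z\in\RR^p$, and $\varphi$ has period $2\pi$. The choice $\lambda=2/(n+pq^2)$ makes the axis $r=1$ smooth. We write $X=\lambda\sqrt f$, and $\rho$ for the proper distance from the axis. The field strength on the axis and the total flux are
\begin{align}
 B=q\sqrt{\frac{mp}{2}},\qquad \Phi=\sqrt{\frac{m}{2p}}\,\frac{4\pi q}{n+pq^2}.
\end{align}
The flux reaches its maximum $\Phi_{\max}=(\pi/p)\sqrt{2m/n}$ at $q_c=\sqrt{n/p}$. The \emph{wide} branch $q<q_c$ and the \emph{narrow} branch $q>q_c$ each cover $0<\Phi<\Phi_{\max}$ once.

\subsection{Statement of the result}

Let $\xx=(\rho\cos\varphi,\rho\sin\varphi,z)\in\RR^n$ and $R=|\xx|$. The Schwarzschild metric of radius $\epsilon$ is
\begin{align}
 g_S=-\left(1-\frac{\epsilon^p}{R^p}\right)\dif t^2+\left(1-\frac{\epsilon^p}{R^p}\right)^{-1}\dif R^2+R^2\dif\Omega_m^2. \label{gS}
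\end{align}
Since $g_S$ is Ricci-flat, the Killing one-form $A_W=\frac12B\rho^2\dif\varphi$ solves Maxwell's equation on it. This is Wald's test field \cite{Wald}.

\begin{theorem}\label{main}
Let $D\geq4$ and $0<q<q_c$. There are constants $\epsilon_0,\eta,C>0$ such that, for each $0<\epsilon<\epsilon_0$, Eq.~\eqref{EME} has a smooth static solution $(g,A)$ on $\{R>\epsilon\}$ which is invariant under rotations of $\varphi$ and under $O(p)$, and which has the following properties.
\begin{enumerate}
\item[(a)] The sphere $R=\epsilon$ is a regular bifurcate Killing horizon of $\partial_t$, with surface gravity $p/2\epsilon$. There are no conical singularities.
\item[(b)] For $R\geq1$, measured in a static orthonormal frame and together with two derivatives,
\begin{align}
 |g-g_0|+|A-A_0|\leq C\epsilon^{5/6}\,r^{-s}e^{-\eta|z|}. \label{decay}
\end{align}
\item[(c)] Where $R/\epsilon$ is bounded, $\epsilon^{-2}(g,A)$ differs from $\epsilon^{-2}(g_S,A_W)$ by $O(\epsilon^{1/3})$ in $C^2$.
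\end{enumerate}
For $q>q_c$ the same holds with $z\in(\RR/L\mathbb Z)^p$ and $O(p)$ replaced by $\{\pm1\}$, for every $L>0$ outside a discrete set. The constants then depend also on $L$.
\end{theorem}

\subsection{The gauge-fixed equations}

We set $\tau=\im t$ and work with Riemannian metrics, denoted by the same symbols. A field is called \emph{static} if it is invariant under translations and reflections of $\tau$, and \emph{even} if it is invariant under $z\to-z$. It is called \emph{axisymmetric} if it is invariant under rotations and reflections of $\varphi$, where a reflection also reverses the sign of the gauge potential. An axisymmetric potential is a multiple of $\dif\varphi$. It is automatically co-closed, so that $\dif^*\dif$ acts on it as the Hodge Laplacian $\Delta_H$.

Let $\Bc h=-\mathrm{div}\,h+\frac12\dif\,\mathrm{tr}\,h$ and $(\delta^*\xi)_{\mu\nu}=\nabla_{(\mu}\xi_{\nu)}$. The linearised Ricci tensor is $\frac12\Delta_Lh-\delta^*\Bc h$, where $\Delta_L$ is the Lichnerowicz Laplacian, and
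\begin{align}
 2\Bc\delta^*=\nabla^*\nabla-\Ric\equiv\Gc .
\end{align}
Given a reference pair $(\bar g,\bar A)$ and $\hh=(h,a)$, put $g=\bar g+h$, $A=\bar A+a$ and
\begin{align}
 \Nc(\hh)=\left(2\Ec(g,A)+2\delta_g^*\Bc_{\bar g}h,\ \dif_g^*\dif A\right).
\end{align}
The linearisation of $\Nc$ at $\hh=0$ is the elliptic operator
\begin{align}
 \Lc\hh=\left(\Delta_Lh+2nh+\bar F*\nabla a+\bar F*\bar F*h,\ \ \Delta_Ha+\bar F*\nabla h+\nabla\bar F*h\right), \label{Lop}
\end{align}
where $*$ denotes contractions whose precise form will not matter. Whenever Maxwell's equation holds, the Bianchi identity gives $\Bc_g\Ec=0$. Therefore
\begin{align}
 \Nc(\hh)=0\quad\Longrightarrow\quad\Gc_g\left(\Bc_{\bar g}h\right)=0. \label{Bianchi}
\end{align}
A zero of $\Nc$ thus solves \eqref{EME} if $\Gc_g$ is injective.

\section{Perturbations of the AdS Melvin spacetime}\label{Melvin}

A \emph{mode of wavenumber $k\geq0$} is a smooth axisymmetric field on the Euclidean background which depends on $(\tau,z)$ through a plane wave of wavenumber $k$, and which is $O(r^{-s})$ together with all its covariant derivatives. A perturbation is \emph{pure gauge} if it is the Lie derivative of $(g_0,A_0)$ along a vector field which is itself a mode.

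\begin{theorem}\label{modes}
For $0<q<q_c$, every mode solving the linearisation of \eqref{EME} is pure gauge. For $q>q_c$ there is a number $k_*>0$ such that a mode solution which is not pure gauge exists if and only if $k=k_*$.
\end{theorem}

The proof occupies the next two subsections.

\subsection{Reduction to two equations}

The background is invariant under rotations of $(\tau,z)\in\RR^m$. In this subsection $z$ denotes the single coordinate along the wave vector (any direction if $k=0$), and $y^1,\dots,y^p$ are the others. A perturbation splits into tensor, vector and scalar parts under the group $O(p)$ acting on the $y^i$, and these parts decouple.

The tensor part is $r^2H_{ij}\dif y^i\dif y^j$ with $H_{ij}$ trace-free. Each $H_{ij}$ is a harmonic function on the background, and so vanishes by the maximum principle.

The vector part is $2r^2\mathcal A_i\,\dif y^i$, where the $\mathcal A_i$ are one-forms on the $(\rho,z)$ half-plane. Their Kaluza-Klein equation says that $Xr^{p+2}\star\dif\mathcal A_i$ is constant, where $\star$ is the two-dimensional Hodge dual. The constant is zero because $X$ vanishes on the axis. Hence $\mathcal A_i=\dif\xi^i$ with $\xi^i=-\int_\rho^\infty\mathcal A_{i\rho}\,\dif\rho=O(r^{-1-s})$, and this part is pure gauge.

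For the scalar part we use the volume element of the $(\varphi,y)$ orbits as a radial coordinate, as is customary for cylindrical waves. Write
\begin{align}
 \dif s^2=e^{2\alpha}\dif w^2+e^{2\beta}\dif z^2+X^2\dif\varphi^2+Y^2\dif y^2,\qquad e^w=XY^p,\qquad A=\psi\,\dif\varphi, \label{ansatz}
\end{align}
and define
\begin{align}
 u=\ln\frac XY,\qquad c=\frac pm,\qquad E=e^{w+\beta-\alpha},\qquad\omega=e^{w+\alpha-\beta},
\end{align}
so that $\ln X=w/m+cu$. A prime denotes $\partial_w$. On the background $Y=e^\beta=r$, and
\begin{align}
 E=r\,\partial_\rho(Xr^p)=1+\lambda m(r^n-1),\qquad EX^{-2}\psi'=B,\qquad P\equiv Eu'=1-2B\psi. \label{bg}
\end{align}
Since $E>0$, the coordinate $w$ increases from $-\infty$ on the axis to $+\infty$. Any scalar mode can be brought to the form \eqref{ansatz}. We first remove $\delta w$ using the vector field $(\delta w/\partial_\rho w)\partial_\rho$. We then remove $h_{\rho z}$ using a multiple of $\partial_z$, found by integrating from infinity. Both vector fields are smooth on the axis and are $O(r^{-s})$.

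For the ansatz \eqref{ansatz} the field equations are
\begin{subequations}\label{red}
\begin{align}
 E'&=mn\,e^{2\alpha}E,\label{red1}\\
 (Eu')'+(\omega u_z)_z&=-2X^{-2}\left(E\psi'^2+\omega\psi_z^2\right),\label{red2}\\
 (EX^{-2}\psi')'+(\omega X^{-2}\psi_z)_z&=0,\label{red3}\\
 \alpha'+\beta'&=\tfrac1m+cu'^2+2X^{-2}\psi'^2+\tfrac{\omega}{E}\left(cu_z^2+2X^{-2}\psi_z^2\right),\label{red4}\\
 \alpha_z&=cu'u_z+2X^{-2}\psi'\psi_z.\label{red5}
\end{align}
\end{subequations}
The first two are combinations of the $\varphi\varphi$ and $yy$ equations, the third is Maxwell's equation, and the last two are the trace-free part of $\Ec$ in the $(w,z)$ plane. The remaining trace equation follows from them. Indeed, if $\Ec$ is $T$ times the metric of that plane, the Bianchi identity reads $T\,\dif w=0$.

Let $U=\delta u$, $\chi=\delta\psi$ and $\sigma=\delta\beta-\delta\alpha$. Linearising \eqref{red1} gives $\sigma'=2(E'/E)\delta\alpha$. With this and \eqref{bg}, the linearisation of \eqref{red4} becomes $(E\delta\alpha-cPU-2B\chi)'=0$. On the axis $E=P=1$ and $\chi=0$, and smoothness requires $\delta\alpha=\delta\ln X=cU$. The integration constant therefore vanishes:
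\begin{align}
 E\,\delta\alpha=cPU+2B\chi,\qquad\sigma'=\frac{2E'}{E^2}\left(cPU+2B\chi\right). \label{constraint}
\end{align}
This also solves the linearisation of \eqref{red5}. Putting $J=EX^{-2}(\chi'-2c\psi'U)$, we obtain from \eqref{red3} and \eqref{red2}
\begin{subequations}\label{system}
\begin{align}
 J'+B\sigma'&=k^2\omega X^{-2}\chi,\\
 (EU')'+P\sigma'+4\psi'J+4cB\psi'U&=k^2\omega U.
\end{align}
\end{subequations}
With \eqref{constraint}, this is a closed real system for $v=(U,\chi)$. It is the Euler-Lagrange system of $Q+k^2I$, where
\begin{align}
 Q[v]&=\int\left[cEU'^2+\frac{2E}{X^2}\left(\chi'-2c\psi'U\right)^2-4c^2B\psi'U^2-\frac{2E'}{E^2}\left(cPU+2B\chi\right)^2\right]\dif w,\label{Q}\\
 I[v]&=\int\omega\left(cU^2+2X^{-2}\chi^2\right)\dif w.
\end{align}
The momentum conjugate to $v$ is $\Pi v=(cEU',2J)$.

Call $v$ \emph{regular} if $U$ and $\chi/\rho^2$ are smooth functions of $\rho^2$, and \emph{decaying} if $U$ and $\chi/X$ are $O(r^{-s})$ with their derivatives. A scalar mode gives a regular decaying solution of \eqref{system}, and it is pure gauge exactly when $v=0$. Conversely, each such solution gives a mode through \eqref{constraint}, with $\sigma$ integrated from infinity.

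At large $r$ we have $E\sim r^n$, $\omega\sim r^p$ and $\psi'\sim r^{-p}$, up to constant factors. For regular decaying $v_1,v_2$, the boundary term $v_1\cdot\Pi v_2$ is thus $O(\rho^2)$ on the axis and $O(r^{n-2s})$ at infinity. Integration by parts then shows that a solution satisfies
\begin{align}
 Q[v]=-k^2I[v], \label{onshell}
\end{align}
and that solutions with different $k$ are orthogonal for both $I$ and $Q$.

\subsection{The two branches}

The form $Q$ is not manifestly positive. We determine its sign by Jacobi's method of conjugate points, using two regular solutions of \eqref{system} with $k=0$. These come from rescaling $Y$ by a constant and from varying $q$ in \eqref{Mel}. Both variations keep the axis smooth, so they obey \eqref{constraint}. Evaluated at fixed $w$, they are the columns of
\begin{align}
 \Psi=\begin{pmatrix} m(\ln X)' & m(\ln r)'\,\partial_q\ln X\\[2pt] p\psi' & \partial_q\psi-\psi'\,\partial_q\ln X\end{pmatrix},
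\end{align}
where $\partial_q$ is taken at fixed $r$. Since $(\ln X)'+p(\ln r)'=1$,
\begin{align}
 \det\Psi=mr'\left(\partial_r\ln X\,\partial_q\psi-\partial_q\ln X\,\partial_r\psi\right).
\end{align}
Set $\gamma=n-pq^2$. From \eqref{Mel} we have
\begin{align*}
 r^pf&=r^n-1+q^2(1-r^{-p}), & r^{p+1}\partial_rf&=2(r^n-1)+\gamma+2pq^2r^{-p},\\
 \partial_q\ln X&=-\lambda pq+\frac{q(1-r^{-p})}{r^pf}, & \partial_q\psi&=\frac{\lambda\gamma}{2q}\,\psi.
\end{align*}
Substitution gives
\begin{align}
 \det\Psi=\frac{m\lambda\,r'\psi\,(r^n-1)}{4q\,r^{p+1}f}\left[2\gamma+\frac{\gamma^2}{r^n-1}+\frac{4p^2q^2}{r^p-1}\right]. \label{det}
\end{align}
The prefactor is positive for $r>1$. The bracket has negative derivative and falls from $+\infty$ to $2\gamma$. Hence \emph{$\det\Psi$ has no zero on the wide branch, and exactly one zero $w_*$, which is simple, on the narrow branch.}

We also need the behaviour at the two ends. Near the axis, $\det\Psi/\rho^2$ tends to a positive constant, so $\Psi^{-1}v$ is bounded for regular $v$. At infinity $\Psi$ tends to a matrix with determinant $(2\pi)^{-1}\dif\Phi/\dif q\neq0$, so $\Psi^{-1}v\to0$ for decaying $v$. The matrix $S=\Psi^T\Pi\Psi$ vanishes on the axis and is bounded at infinity. Its antisymmetric part is a Wronskian and hence constant, so $S$ is symmetric.

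Let $M=\mathrm{diag}(cE,2EX^{-2})$. Because $\Psi$ solves the $k=0$ equations and $S$ is symmetric, the substitution $v=\Psi\zeta$ turns the integrand of $Q$ into $(\Psi\zeta')^TM(\Psi\zeta')+(\zeta^TS\zeta)'$. If $v$ is regular and decaying and $\zeta$ is smooth, it follows that
\begin{align}
 Q[v]=\int(\Psi\zeta')^TM(\Psi\zeta')\,\dif w>0\qquad\text{unless }v=0. \label{Jacobi}
\end{align}
On the wide branch $\zeta$ is always smooth, so \eqref{onshell} and \eqref{Jacobi} force $v=0$. This proves the first half of Theorem~\ref{modes}.

On the narrow branch, $\zeta$ is smooth provided $v(w_*)$ lies in the one-dimensional range of $\Psi(w_*)$. Suppose there were two independent solutions, with equal or different $k$. Some non-zero combination of them would meet this one linear condition. It would have $Q\leq0$ by \eqref{onshell} and orthogonality, contradicting \eqref{Jacobi}. So there is at most one solution up to scale, counting all $k\geq0$ together.

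To see that there is one, take $0\neq\zeta_0\in\ker\Psi(w_*)$, and let $v=\Psi\zeta_0$ for $w\leq w_*$ and $v=0$ beyond. Then $Q[v]=0$. This $v$ has a corner, so it is not a critical point of $Q$, and $Q$ must take negative values.

Let $Q_+$ consist of the first two terms of \eqref{Q}, and complete the space of regular $v$ which vanish for large $r$ in the norm $(Q_++I)^{1/2}$. This norm controls the local $H^1$ norms of the function $U$ and the one-form $\chi\,\dif\varphi$ on the $(\rho,\varphi)$ plane. The other two terms of \eqref{Q} are bounded by $Cr^{-2}$ times the integrand of $I$, so they are compact by Rellich's theorem. The negative infimum $-k_*^2$ of $Q/I$ is therefore attained.

The minimiser solves \eqref{system} with $k=k_*$, and it is regular by elliptic regularity on the plane. The Cauchy-Schwarz inequality gives $U=O(r^{-n/2})$ and $\chi=O(r^{-p/2})$. Inserting these bounds in \eqref{system} gives $J=O(r^{(p-1)/2})$ and $EU'=O(r^{n/2-1})$. One more integration shows that $U$ and $\chi/X$ are $O(r^{-(n+1)/2})$, and the equations give the same bound for their derivatives. The minimiser is thus decaying, and Theorem~\ref{modes} is proved.

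If we point the wave vector along $\tau$ and continue back to real time, this mode becomes a real, normalisable perturbation growing like $e^{k_*t}$. It preserves the flux and the boundary metric. \emph{Every narrow flux tube is therefore linearly unstable.}

\subsection{Bounded solutions of the gauge-fixed equations}

We return to $z\in\RR^p$ and first record an estimate near the conformal boundary.

\begin{lemma}\label{barrier}
Let $r_0$ be large and $r_0<r_1\leq\infty$. Let $\hh$ be static and axisymmetric on $r_0\leq r\leq r_1$, with $r^s|\hh|$ bounded and with $\hh=0$ at $r=r_1$ if $r_1$ is finite. Then
\begin{align}
 \sup r^s|\hh|\leq C\Big(\sup_{r=r_0}r^s|\hh|+\sup r^s|\Lc\hh|+r_0^{-2}\sup r^s\big(|\hh|+|\nabla\hh|\big)\Big),
\end{align}
with $C$ independent of $r_0$ and $r_1$. The same holds for $\Gc$.
\end{lemma}

\begin{proof}
We work up to errors $O(r^{-2})(|\hh|+|\nabla\hh|)$. Then $\Lc$ acts as $\nabla^*\nabla-2$ on the trace-free part of $h$, as $\nabla^*\nabla+2n$ on its trace, and as $-\nabla^2-m$ on the function $a_\varphi/X$. Likewise $\Gc$ acts as $\nabla^*\nabla+n$. Since $m\geq2$, Kato's inequality shows that the modulus $\phi$ of each of these parts obeys
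\[
 (-\nabla^2-m)\phi\leq|\Lc\hh|+Cr^{-2}(|\hh|+|\nabla\hh|).
\]
Now $-\nabla^2r^{-s}=(s(n-s)+o(1))r^{-s}$, and $s(n-s)-m=p^2/4-1/16>0$. So $r^{-s}$ is a positive strict supersolution, and the maximum principle gives the estimate. On an unbounded region we first add a small multiple of the supersolution $r^{-n/2}(1+|z|^2)^{1/2}$, and then let that multiple tend to zero.
\end{proof}

Call the background \emph{admissible} if either $0<q<q_c$, or $q>q_c$ and $z$ lies on the torus $(\RR/L\mathbb Z)^p$ with $(k_*L/2\pi)^2$ not an integer. In the second case no Fourier mode has wavenumber $k_*$.

\begin{lemma}\label{Liouville}
On an admissible background, a smooth static axisymmetric solution of $\Lc\hh=0$ or $\Gc\xi=0$ which is $O(r^{-s})$ uniformly in $z$ is zero.
\end{lemma}

\begin{proof}
We begin with modes. Write $\xi=\xi_\rho\dif\rho+\xi_\parallel$, with $\xi_\parallel$ along the flat directions. The Ricci eigenvalue in those directions is $-n-pq^2r^{-2m}$. In the $\rho$ and $\varphi$ directions it is $-\nabla^2\ln X$. We integrate with the measure $Xr^m\dif\rho$, and keep from $|\nabla\xi|^2$ only the terms $|\partial_\rho\xi_\rho|^2+(\partial_\rho\ln X)^2|\xi_\rho|^2$. One integration by parts then gives
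\begin{align}
 \int\langle\xi,\Gc\xi\rangle\geq\int\left(X^2\left|\partial_\rho(\xi_\rho/X)\right|^2+n|\xi_\parallel|^2\right).
\end{align}
The boundary terms vanish because $\xi_\rho=0$ on the axis and $2s>n$. Thus $\Gc$ is injective on modes.

If a mode satisfies $\Lc\hh=0$, the linearisation of \eqref{Bianchi} gives $\Gc\Bc h=0$, so $\Bc h=0$. Then $\hh$ solves the linearised field equations, and by Theorem~\ref{modes} it is generated by a mode $\xi$. Now $\Gc\xi=\Bc h=0$, so $\xi=0$ and $\hh=0$. On a torus, expansion in Fourier series finishes the proof.

For $z\in\RR^p$, consider $\Lc(\mathbf k)=e^{-\im\mathbf k\cdot z}\Lc\,e^{\im\mathbf k\cdot z}$ acting from $r^{-s}C^{2,1/2}$ to $r^{-s}C^{0,1/2}$ on $z$-independent fields. It is a polynomial in $\mathbf k$, and we have shown that it is injective for real $\mathbf k$. Its Dirichlet problems on $r\leq r_1$ obey an a priori estimate which is uniform for large $r_1$. Otherwise Schauder estimates and Lemma~\ref{barrier} would produce a non-zero element of the kernel in the limit. These Dirichlet problems have index zero, so they are solvable. Letting $r_1\to\infty$ shows that $\Lc(\mathbf k)$ is invertible, and its inverse is then smooth in $\mathbf k$.

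Now let $\hh$ be as in the statement. After mollifying in $z$, we may assume that $z\mapsto\hh(\cdot,z)$ and all its derivatives are bounded in $r^{-s}C^{2,1/2}$. For $\phi\in C_c^\infty(\RR^p)$, the inverse Fourier transform $K$ of $\phi(\mathbf k)\Lc(\mathbf k)^{-1}$ is an operator-valued Schwartz function. Convolving $\Lc\hh=0$ with $K$ shows that the convolution of $\hh$ with the inverse transform of $\phi$ vanishes. As $\phi$ is arbitrary, $\hh=0$. The same argument applies to $\Gc$.
\end{proof}

\section{Perturbations of the Schwarzschild metric}\label{Schw}

The absence of regular static perturbations of the Schwarzschild metric is known \cite{RW,IK}. We need it in the Bianchi gauge and with slow decay, so we include a proof. Set $\epsilon=1$ and $V^2=1-R^{-p}$. The Euclidean metric is smooth on $\RR^2\times S^m$ when $\tau$ has period $4\pi/p$.

\begin{lemma}\label{SchwLemma}
Consider smooth static fields which are invariant under $\xx\to-\xx$.
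\begin{enumerate}
\item[(a)] If a one-form satisfies $\nabla^*\nabla\xi=0$ and $|\xi|=O(R^{1/2})$, then $\xi=0$.
\item[(b)] If $\Delta_Lh=0$ and $|h|=O(R^{-1/2})$, then $h=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By elliptic estimates, each derivative gains a factor $R^{-1}$.

(a) The flat Laplacian of each Cartesian component of $\xi$ is $O(R^{-5/2})$. Near infinity the component is therefore the sum of an $O(R^{-1/2})$ function and a harmonic function of sublinear growth, so it has a limit. The limit is zero because the component is odd in $\xx$. Since $|\xi|^2$ is subharmonic, $\xi=0$.

(b) We have $\nabla^*\nabla\Bc h=0$. So $\Bc h=0$ by (a), and $h$ solves the linearised vacuum equations. Expand $h$ in spherical harmonics. It suffices to show that each term has the form $2\delta^*\xi$ with $\xi$ smooth and $O(R^{1/2})$. For then $\nabla^*\nabla\xi=\Bc h=0$, and (a) applies.

\emph{Tensor harmonics.} Here $h=R^2H(R)\mathbb T$, where $\partial_R(R^mV^2\partial_RH)=l(l+p)R^{m-2}H$ and $l\geq2$ \cite{IK}. The maximum principle gives $H=0$.

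\emph{Vector harmonics.} For a divergence-free harmonic $\mathbb V$, we remove the mixed radial-angular component using a multiple of $\mathbb V$, integrated from infinity. What remains is $R^2H(R)$ times the Lie derivative of $\dif\Omega_m^2$ along $\mathbb V$. If this Lie derivative is non-zero, so is its divergence, and the Codazzi equation gives $\partial_RH=0$. By decay, $H=0$.

\emph{Scalar harmonics $\mathbb Y$ of degree $l\geq2$.} The Regge-Wheeler gauge is reached algebraically, by a smooth vector field of size $O(R^{1/2})$. Write the metric as $e^{2\nu}\dif\tau^2+e^{-2\nu/p}\hat g$, so that $\Ric(\hat g)=(m/p)\,\dif\nu\otimes\dif\nu$. With $R^p=\cosh^2(\theta/2)$, the perturbed fields are
\begin{align*}
 \hat g&=\left(\tfrac12\sinh\theta\right)^{2/p}\left[(1+2H_1\mathbb Y)\frac{\dif\theta^2}{p^2}+(1-2H_2\mathbb Y)\dif\Omega_m^2\right],\\
 \nu&=\ln\tanh(\theta/2)+H_0\mathbb Y,
\end{align*}
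where the $H_i(\theta)$ are bounded. Let $\bar l=l/p$, and let a dot denote $\partial_\theta$. The trace-free angular, mixed and angular trace equations give, in turn,
\begin{gather*}
 H_1=(p-1)H_2,\qquad\frac mpH_0=p\sinh\theta\,\dot H_2+(p-1)\cosh\theta\,H_2,\\
 \ddot H_2+3\coth\theta\,\dot H_2=(\bar l-1)(\bar l+2)H_2.
\end{gather*}
The solutions of the last equation which are bounded at $\theta=0$ are the multiples of $\dif P_{\bar l}(x)/\dif x$, where $x=\cosh\theta$ and $P_{\bar l}$ is the Legendre function. At infinity they behave as $x^{\bar l-1}$. Then $(m/p)H_0\sim(l-1)xH_2$ grows like $R^l$ unless the multiple is zero. Hence all the $H_i$ vanish.

\emph{Degrees $l=0,1$.} The scalar harmonics with $l=1$ are excluded by the symmetry $\xx\to-\xx$. For $l=0$, choose a constant $c_0$ so that the angular part of $h-c_0g_S$ vanishes at $R=1$. A smooth radial vector field $\xi=O(R)$ then removes the angular part everywhere, leaving $2H_0V^2\dif\tau^2+2H_1V^{-2}\dif R^2$. The equations say that $R^pV^2H_1$ and $H_0+H_1$ are constant. Smoothness at $R=1$ requires $H_1$ to be bounded and $H_0(1)=H_1(1)$, so both functions vanish. Thus $h=c_0g_S+2\delta^*\xi$. Its $\tau\tau$ component tends to $c_0$, so $c_0=0$, and the angular part then gives $\xi=O(R^{1/2})$.
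\end{proof}

\section{Derivation of the black-hole solution}\label{Gluing}

\subsection{The approximate solution}

Fix an admissible background. Near $\xx=0$,
\begin{align}
 g_0=\dif\tau^2+\dif\xx^2+O(R^2),\qquad A_0=\left(1+O(R^2)\right)A_W.
\end{align}
Let $\Theta$ be a cutoff function of $R/\epsilon^{1/3}$ which equals $1$ for $R\leq\epsilon^{1/3}$ and $0$ for $R\geq2\epsilon^{1/3}$. On $R\geq\epsilon$ we set
\begin{align}
 \bar g=\Theta g_S+(1-\Theta)g_0,\qquad\bar A=A_0,\qquad\tau\sim\tau+\frac{4\pi\epsilon}{p}.
\end{align}
The $\tau$ circle closes smoothly at $R=\epsilon$. So $(\bar g,\bar A)$ is a smooth pair on a complete manifold without boundary. From now on all fields are static, axisymmetric and even.

Let $\varrho$ be a smooth positive function of $R$, independent of $\epsilon$, which equals $R$ near $\xx=0$ and $1$ outside a small fixed neighbourhood. Around any point we freeze $\varrho$ and multiply all metrics and one-forms by $\varrho^{-2}$. Away from the horizon we also unwrap the $\tau$ circle. On balls of a fixed small radius, the rescaled pair $\varrho^{-2}(\bar g,\bar A)$ then has bounded geometry, uniformly in $\epsilon$. The rescaled equations keep their form, except that the last three terms of $\Ec$ acquire a factor $\varrho^2$.

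Define $\|\hh\|_j$ as the supremum, over all these balls, of $\varrho^{1/2}r^s$ times the rescaled $C^{j,1/2}$ norm of $\hh$. Thus a bound on $\|\hh\|_0$ gives
\begin{align}
 |h|\leq C\varrho^{-1/2}r^{-s},\qquad|a|\leq C\varrho^{1/2}r^{-s}. \label{weights}
\end{align}
One-forms $\xi$ are normed in the same way as $a$. Below, $C$ is independent of $\epsilon$.

The error $\Nc(0)$ vanishes for $R\geq2\epsilon^{1/3}$. For $R\leq\epsilon^{1/3}$ its rescaled size is $O(R^2)$, since $g_S$ is Ricci-flat and $A_W$ solves Maxwell's equation. In between, the rescaled pair differs from flat space with a uniform test field by $O(R^2+\epsilon^p/R^p)=O(\epsilon^{2/3})$. The weight on the support of the error is $O(\epsilon^{1/6})$, so
\begin{align}
 \|\varrho^2\Nc(0)\|_0\leq C\epsilon^{5/6}. \label{error}
\end{align}

\subsection{Inverting the linearised equations}

\begin{lemma}\label{inverse}
For small $\epsilon$, the operators $\varrho^2\Lc$ and $\varrho^2\Gc$ of $(\bar g,\bar A)$ are isomorphisms from the space with norm $\|\cdot\|_2$ to the space with norm $\|\cdot\|_0$. Their inverses are bounded independently of $\epsilon$.
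\end{lemma}

\begin{proof}
We first prove $\|\hh\|_2\leq C\|\varrho^2\Lc\hh\|_0$. We do so more generally for fields on $r\leq r_1$ which vanish at $r=r_1$, uniformly for $r_1$ large or infinite. When $q<q_c$ we also allow $z$ to lie on a torus, uniformly for $L$ large or infinite.

Suppose the estimate fails. Then there is a sequence with $\epsilon\to0$, $r_1\to\infty$ and, if $q<q_c$, $L\to\infty$, along which $\|\hh\|_2=1$ and $\|\varrho^2\Lc\hh\|_0\to0$. By interior and boundary Schauder estimates, the weighted supremum of $\hh$ is bounded below. By Lemma~\ref{barrier}, with $r_0$ large and fixed, the weighted modulus of $\hh$ is bounded below at some point with $r\leq r_0$. Let $R_*$ be the value of $R$ at that point. After passing to a subsequence, one of four cases occurs. In each of them, the Arzel\`a-Ascoli theorem gives a non-zero limit which solves a limiting equation and obeys the limit of \eqref{weights}.

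(i) $R_*\to\infty$. After translating in $z$, the limit is an $O(r^{-s})$ solution on the AdS Melvin background. This contradicts Lemma~\ref{Liouville}, which does not assume evenness.

(ii) $R_*$ tends to a positive number. The limit is a solution on the background away from $\xx=0$, where it is $O(R^{-1/2})$ and its gradient is $O(R^{-3/2})$. Since $n\geq3$, the boundary terms on small spheres tend to zero. The limit is therefore a distributional solution across $\xx=0$, and hence smooth. This again contradicts Lemma~\ref{Liouville}.

(iii) $R_*\to0$ and $R_*/\epsilon\to\infty$. We rescale by $R_*^{-2}$ and multiply $\hh$ by $R_*^{1/2}$. The limit is a static field on flat space with $\xx=0$ removed. In the first component of \eqref{Lop} only $\Delta_Lh$ survives. So the components of $h$ are harmonic on $\RR^n\setminus\{0\}$ and bounded by $CR^{-1/2}$, which forces $h=0$. The second component then shows that $a$ is harmonic. As $|a|\leq CR^{1/2}$ for all $R$, Liouville's theorem gives $a=0$, a contradiction.

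(iv) $R_*/\epsilon$ is bounded. We rescale by $\epsilon^{-2}$ and multiply by $\epsilon^{1/2}$. The limit lives on the Schwarzschild manifold and has $\Delta_Lh=0$, so $h=0$ by Lemma~\ref{SchwLemma}(b). Then $\nabla^*\nabla a=0$, so $a=0$ by Lemma~\ref{SchwLemma}(a), a contradiction.

This proves the estimate. On the compact manifolds with $r_1$ and $L$ finite, the Dirichlet problem for invariant fields has index zero, so it is solvable. Given a source, we cut it off at large $|z|$ if necessary, solve on these manifolds, and pass to the limit using the uniform estimate. This proves surjectivity. The proof for $\Gc$ is the same, with $\xi$ treated like $a$ in cases (iii) and (iv).
\end{proof}

For $z\in\RR^p$, conjugating either operator by $\exp(\eta\sqrt{1+|z|^2})$ changes it by an operator of norm $O(\eta)$, uniformly in $\epsilon$. So for a small fixed $\eta>0$, Lemma~\ref{inverse} remains true when this factor is included in both norms. We include it from now on.

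\subsection{The exact solution}

Write $\Nc(\hh)=\Nc(0)+\Lc\hh+\mathcal R(\hh)$. The rescaled local $C^{2,1/2}$ norm of $\hh$ is at most $C\epsilon^{-1/2}\|\hh\|_2$. The rescaled equations depend smoothly on $\hh$ and its first two derivatives, with uniform bounds. As long as these local norms are small, we therefore have
\begin{align}
 \left\|\varrho^2\big(\mathcal R(\hh_1)-\mathcal R(\hh_2)\big)\right\|_0\leq C\epsilon^{-1/2}\big(\|\hh_1\|_2+\|\hh_2\|_2\big)\|\hh_1-\hh_2\|_2.
\end{align}
Combine this with \eqref{error} and Lemma~\ref{inverse}. For a large fixed $C_1$ and small $\epsilon$, the map $\hh\mapsto-\Lc^{-1}(\Nc(0)+\mathcal R(\hh))$ preserves the ball
\begin{align}
 \|\hh\|_2\leq C_1\epsilon^{5/6} \label{ball}
\end{align}
and has Lipschitz constant $O(\epsilon^{1/3})$ there. Its fixed point solves $\Nc(\hh)=0$ and is smooth by elliptic regularity. For $z\in\RR^p$ it is $O(p)$-invariant, because the iteration starting from $\hh=0$ preserves this symmetry.

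By \eqref{Bianchi}, the one-form $\xi=\Bc_{\bar g}h$ satisfies $\Gc_g\xi=0$, and $\|\xi\|_2$ is finite by Schauder estimates. By \eqref{ball}, $\varrho^2\Gc_g$ differs from $\varrho^2\Gc_{\bar g}$ by $O(\epsilon^{1/3})$ in operator norm, so it is injective by Lemma~\ref{inverse}. Hence $\xi=0$, and $(g,A)$ solves \eqref{EME}.

Since the solution is static, it has the form $g=V^2\dif\tau^2+g_{ij}\dif x^i\dif x^j$ with $A=A_\varphi\dif\varphi$, and $V>0$ for $R>\epsilon$. Setting $\tau=\im t$ gives a real Lorentzian solution. Near $R=\epsilon$ the equation $\Nc(\hh)=0$ is elliptic with analytic coefficients, so the solution is analytic there. In Cartesian coordinates $(X_1,X_2)$ on the $\RR^2$ factor it is also $O(2)$-invariant. The substitution $X_2\to\im X_2$ therefore gives a real analytic Kruskal extension through a bifurcate horizon. The surface gravity is $2\pi$ divided by the period of $\tau$, namely $p/2\epsilon$.

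There are no conical singularities, because $g$ is a smooth metric on the whole manifold. This proves (a), while (b) and (c) follow from \eqref{ball}. The values of $L$ excluded on the narrow branch form a discrete set, so Theorem~\ref{main} is proved.

\section{Some physical and geometrical properties}\label{Physical}

By \eqref{decay}, the conformal boundary carries the same flat metric $-\dif t^2+\dif z^2+\lambda^2\dif\varphi^2$ as the background. Also $A_\varphi-\psi=O(r^{1-s})\to0$, so the total flux is exactly $\Phi$. The scale-invariant boundary data are $\Phi$ and the product of the temperature $T=p/4\pi\epsilon$ with the length $2\pi\lambda$ of the boundary circle. Theorem~\ref{main} thus provides an isolated black hole for each $0<\Phi<\Phi_{\max}$ and all sufficiently large values of this product.

The horizon is a compact sphere, unlike the extended horizons of the string-like solutions noted in \cite{Lim}. For $D=4$ we have $B=q$, and the isolated solutions cover $0<B<\sqrt3$. By part (c), the horizon area and the flux through one hemisphere are
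\begin{align}
 4\pi\epsilon^2\left(1+O(\epsilon^{1/3})\right)\qquad\text{and}\qquad\pi B\epsilon^2\left(1+O(\epsilon^{1/3})\right).
\end{align}
So the field threads the horizon, as it does in the Ernst solution. The black hole has no net charge, since the field is purely magnetic and $A$ is globally defined.

In four dimensions, replacing $F$ by any constant duality rotation of it leaves the metric unchanged. We therefore also obtain black holes in the electric and mixed electric/magnetic universes of \cite{Lim}.

\section{The case of a positive cosmological constant}\label{dS}

For $D=4$ and $\Lambda>0$, the dS Melvin metric can be written as
\begin{align}
 \dif s^2=r^2\left(-\dif t^2+\dif z^2\right)+\frac{\dif r^2}{f}+f\,\dif\varphi^2,\qquad f=-\frac{\Lambda r^2}{3}+\frac\mu r-\frac{q^2}{r^2}, \label{dSMel}
\end{align}
with $r$ between two positive simple roots of $f$. Its orbit space is a strip bounded by two axes, at least one of which is conically singular \cite{Lim}. We must therefore allow conical singularities when looking for a black hole.

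Consider a static axisymmetric exterior region
\begin{align}
 \dif s^2=-V^2\dif t^2+X^2\dif\varphi^2+g_2,\qquad V>0, \label{ext}
\end{align}
where $g_2$ is a metric on a connected surface $\Sigma$ whose boundary consists of axes $X=0$. We assume that near each axis the metric becomes smooth after a constant rescaling of $\varphi$. This allows arbitrary strings and struts. We also assume that the optical metric $V^{-2}g_2$ is complete. Regular Killing horizons are allowed by this assumption: they lie at infinite optical distance and appear as ends of $\Sigma$.

We call the region \emph{asymptotically dS Melvin} if two compact arcs cut off from $\Sigma$ two disjoint half-strips, on which $V$ and $g_2$ are bounded above and below by positive multiples of their values in \eqref{dSMel}. No rate of decay is required.

\begin{theorem}\label{nogo}
Suppose \eqref{ext} is asymptotically dS Melvin and obeys the null energy condition, as every Einstein-Maxwell solution does. Then the part of $\Sigma$ between the two arcs is compact. In particular, there is no horizon.
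\end{theorem}

The proof adapts the splitting arguments of Cheeger and Gromoll, Galloway and Wylie \cite{CG,Galloway,Wylie}. Working on the orbit space makes it insensitive to the conical singularities.

\begin{proof}
Let $d$ be the optical distance on $\Sigma$, and let $K$ be the union of the two arcs. The axes are totally geodesic, so a minimising curve either lies in an axis or meets the axes only at its endpoints. Minimising curves between far points of the two half-strips all cross $K$. A subsequence therefore converges to a complete minimising geodesic $\Gamma$ running from one half-strip to the other. Define
\[
 b_\pm(x)=\lim_{T\to\infty}\big[d(x,\Gamma(\pm T))-T\big].
\]
Then $b_++b_-\geq0$, with equality on $\Gamma$.

Fix $x\in\Sigma$. Minimising curves from $x$ to $\Gamma(T)$ subconverge to a ray $\Gamma_x$. This ray eventually stays in a half-strip, and
\[
 b_+(y)\leq b_+(x)-T+d(y,\Gamma_x(T)),
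\]
with equality at $y=x$. Lift the ray at constant $\varphi$ to the three-dimensional optical geometry. It meets at most one axis, so after rescaling $\varphi$ that geometry is smooth along it. The lift is minimising and so has no conjugate points. The distance $d_T$ from the lifted point $\Gamma_x(T)$, measured along nearby geodesics, is therefore smooth near $x$. It satisfies $d_T\geq d(\cdot,\Gamma_x(T))$, with equality at $x$.

The level sets of $d_T$ are wave fronts of a light cone. Their expansion is $V^{-2}\mathcal Dd_T$, where $\mathcal D=\nabla^2+2\nabla\ln V\cdot\nabla$ is formed with the optical metric. The corresponding affine parameter is the integral of $V^2$ with respect to optical length. The Raychaudhuri equation and the null energy condition give
\[
 \mathcal Dd_T(x)\leq\frac{2V(x)^2}{\int_0^TV^2(\Gamma_x(T'))\,\dif T'}.
\]
This tends to zero as $T\to\infty$, because $V$ is bounded below on the half-strip. Thus $\mathcal Db_+\leq0$ in the barrier sense, and likewise $\mathcal Db_-\leq0$. Calabi's strong maximum principle \cite{Calabi}, applied in the local smooth charts, gives $b_++b_-\equiv0$.

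If $x$ lies between the arcs, every curve from $x$ to $\Gamma(\pm T)$ crosses $K$ when $T$ is large. Hence $b_\pm(x)\geq d(x,K)-C$, with $C$ independent of $x$. Adding the two inequalities gives $d(x,K)\leq C$. The region between the arcs is thus bounded, and it is compact by completeness.
\end{proof}

The same proof applies to the Pleba\'nski-Hacyan universe $M_2\times S^2$, which arises in \cite{Lim} as a limit of \eqref{dSMel}.

\section{Conclusion}\label{Conclusion}

Whether the Ernst black hole has an analogue in the (A)dS Melvin universe depends on the sign of $\Lambda$. For $\Lambda<0$, isolated static black holes exist in every dimension and for every non-zero flux below the maximum. For $\Lambda>0$ and $D=4$, the focusing of light rays along a tube of compact cross-section rules out static axisymmetric ones.

The two AdS branches are distinguished by the determinant \eqref{det}. The narrow branch is unstable, which settles one half of the question of Kastor and Traschen. On the wide branch we have excluded growing modes of real rate only in the axisymmetric sector defined in Sec.~\ref{Setup}, which is all that the construction needs.

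Our method gives no closed form for the metric and no explicit value of $\epsilon_0$. It does not cover the maximal flux $q=q_c$, and on the narrow branch it gives periodic arrays of black holes instead of isolated ones. It remains to be seen whether the solutions continue to large horizons, as the numerical vacuum solutions of \cite{FT} do, and whether they can be given rotation or charge.

\begin{thebibliography}{99}
\bibitem{Ernst} F.~J.~Ernst, \emph{Black holes in a magnetic universe}, J. Math. Phys. \textbf{17} (1976) 54.
\bibitem{Melvin} M.~A.~Melvin, \emph{Pure magnetic and electric geons}, Phys. Lett. \textbf{8} (1964) 65.
\bibitem{Harrison} B.~K.~Harrison, \emph{New solutions of the Einstein-Maxwell equations from old}, J. Math. Phys. \textbf{9} (1968) 1744.
\bibitem{Ortaggio} M.~Ortaggio, \emph{Higher dimensional black holes in external magnetic fields}, JHEP \textbf{05} (2005) 048.
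\bibitem{Astorino} M.~Astorino, \emph{Charging axisymmetric space-times with cosmological constant}, JHEP \textbf{06} (2012) 086, arXiv:1205.6998.
\bibitem{Lim} Y.-K.~Lim, \emph{Electric or magnetic universe with a cosmological constant}, Phys. Rev. D \textbf{98} (2018) 084022, arXiv:1807.07199.
\bibitem{KT} D.~Kastor and J.~Traschen, \emph{Geometry of AdS-Melvin spacetimes}, arXiv:2009.14771.
\bibitem{AR} A.~Anabal\'on and S.~F.~Ross, \emph{Supersymmetric solitons and a degeneracy of solutions in AdS/CFT}, arXiv:2104.14572.
\bibitem{PR} M.~Piai and J.~Rucinski, \emph{Light dilaton from top-down holographic confinement with magnetic fluxes}, arXiv:2602.14924.
\bibitem{CL} Y.-T.~Chin and Y.-K.~Lim, \emph{Magnetising de Sitter and Anti-de Sitter spacetimes}, arXiv:2607.10213.
\bibitem{Costa} M.~S.~Costa, L.~Greenspan, M.~Oliveira, J.~Penedones and J.~E.~Santos, \emph{Polarised black holes in AdS}, arXiv:1511.08505.
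\bibitem{HR} C.~Herdeiro and E.~Radu, \emph{Static Einstein-Maxwell black holes with no spatial isometries in AdS space}, arXiv:1606.02302.
\bibitem{CDK} P.~T.~Chru\'sciel, E.~Delay and P.~Klinger, \emph{Non-singular spacetimes with a negative cosmological constant: IV. Stationary black hole solutions with matter fields}, arXiv:1708.04947.
\bibitem{AMW} O.~Aharony, S.~Minwalla and T.~Wiseman, \emph{Plasma-balls in large $N$ gauge theories and localized black holes}, arXiv:hep-th/0507219.
\bibitem{FT} P.~Figueras and S.~Tunyasuvunakool, \emph{Localized plasma balls}, JHEP \textbf{06} (2014) 025, arXiv:1404.0018.
\bibitem{LR} P.~G.~LeFloch and L.~Rozoy, \emph{Schwarzschild-de Sitter space is not rigid}, arXiv:2611.31019.
\bibitem{Many} \emph{Static systems with many black holes and positive cosmological constant}, arXiv:2612.13691.
\bibitem{GL} C.~R.~Graham and J.~M.~Lee, \emph{Einstein metrics with prescribed conformal infinity on the ball}, Adv. Math. \textbf{87} (1991) 186.
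\bibitem{Biquard} O.~Biquard, \emph{M\'etriques d'Einstein asymptotiquement sym\'etriques}, Ast\'erisque \textbf{265} (2000).
\bibitem{MP} R.~Mazzeo and F.~Pacard, \emph{Maskit combinations of Poincar\'e-Einstein metrics}, Adv. Math. \textbf{204} (2006) 379.
\bibitem{Wald} R.~M.~Wald, \emph{Black hole in a uniform magnetic field}, Phys. Rev. D \textbf{10} (1974) 1680.
\bibitem{RW} T.~Regge and J.~A.~Wheeler, \emph{Stability of a Schwarzschild singularity}, Phys. Rev. \textbf{108} (1957) 1063.
\bibitem{IK} A.~Ishibashi and H.~Kodama, \emph{Stability of higher-dimensional Schwarzschild black holes}, Prog. Theor. Phys. \textbf{110} (2003) 901.
\bibitem{CG} J.~Cheeger and D.~Gromoll, \emph{The splitting theorem for manifolds of nonnegative Ricci curvature}, J. Diff. Geom. \textbf{6} (1971) 119.
\bibitem{Galloway} G.~J.~Galloway, \emph{Maximum principles for null hypersurfaces and null splitting theorems}, Ann. Henri Poincar\'e \textbf{1} (2000) 543.
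\bibitem{Wylie} W.~Wylie, \emph{A warped product version of the Cheeger-Gromoll splitting theorem}, Trans. Amer. Math. Soc. \textbf{369} (2017) 6661.
\bibitem{Calabi} E.~Calabi, \emph{An extension of E.~Hopf's maximum principle with an application to Riemannian geometry}, Duke Math. J. \textbf{25} (1958) 45.
\end{thebibliography}

\end{document}
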